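\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Centreless groups with bounded conjugacy classes]{The order of a centreless finite group\\ with bounded conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n$ be the largest size of a conjugacy class of a finite group $G$ with trivial centre. In 1977 P.~M.~Neumann and M.~R.~Vaughan-Lee conjectured that $|G|\leqslant n^2$ if $G$ is perfect (Problem~20.30 of the Kourovka Notebook). We disprove this conjecture and show that no polynomial bound exists: there are infinitely many perfect centreless groups with $|G|>n^{\frac1{36}\log_2 n}$. These examples are close to extremal, as we prove that $|G|\leqslant n^{\frac1{32}\log_2 n+6}$ for every perfect centreless group. For arbitrary centreless groups we prove that $|G|\leqslant n^{(\frac14+o(1))\log_3 n}$ and that the constant $\frac14$ is best possible. Both upper bounds come from an estimate for $|G|$ in terms of the multiplicities of the non-central abelian chief factors of $G$.
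\end{abstract}

\maketitle

\section{Introduction}

The BFC-number of a finite group $G$ is the largest size $n$ of a conjugacy class of $G$. Equivalently, $n$ is the largest size of the sets of commutators $I_G(x)=\{[g,x]\mid g\in G\}$ for $x\in G$. The study of this parameter goes back to B.~H.~Neumann \cite{BHN}. It controls the order of the derived subgroup: R.~M.~Guralnick and A.~Mar\'oti \cite[Theorem~1.8]{GM} proved that $|G'|<n^{\frac12(7+\log n)}$ for $n>1$. (Logarithms are to base $2$ unless another base is shown.) Extraspecial groups show that $n$ does not control $|G:Z(G)|$. It does control $|G|$ when $G$ is centreless, that is, when $Z(G)=1$, and this paper is about the size of that bound.

P.~M.~Neumann and M.~R.~Vaughan-Lee \cite{NVL} conjectured that $|G|\leqslant n^2$ for every perfect centreless finite group. The question is recorded as Problem~20.30 in the Kourovka Notebook \cite{Kou}. Our first result gives a negative answer, even if $n^2$ is replaced by an arbitrary polynomial.

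\begin{theorem}\label{t-counter}
There are perfect centreless finite groups $G$ with arbitrarily large BFC-number $n$ such that $|G|>n^{\frac1{36}\log n}$.
\end{theorem}

The groups are constructed in \S\,\ref{s-examples}. They are extensions of $2$-groups of class~$3$ by $A_5$. One of them has order $60\cdot 2^{154}$ and BFC-number at most $60\cdot 2^{64}$.

In the opposite direction, the theorem of Guralnick and Mar\'oti bounds the order of a perfect group with the coefficient $\frac12$ in place of $\frac1{36}$. We close most of this gap.

\begin{theorem}\label{t-perfect}
If $G$ is a perfect centreless finite group with BFC-number $n$, then $|G|\leqslant n^{\frac1{32}\log n+6}$.
\end{theorem}

Thus the best coefficient for perfect groups lies between $\frac1{36}$ and $\frac1{32}$; we do not determine it. For the class of all centreless groups we find the coefficient exactly.

\begin{theorem}\label{t-general}
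If $G$ is a centreless finite group with BFC-number $n$, then
$$|G|\leqslant n^{\frac14\log_3 n+14\sqrt{\log n}+18}.$$
For every power $n>1$ of $9$ there is a metabelian centreless group with BFC-number $n$ and of order $2n^{\frac14\log_3 n+1}$.
\end{theorem}

Class sizes do not increase in quotients, so the same upper bound holds for the index of the hypercentre of any finite group.

Polynomial bounds are known under the stronger assumption that the Fitting subgroup is trivial. In that case D.~Segal and A.~Shalev \cite{SS} obtained $|G|<n^4$, and Guralnick and Mar\'oti \cite[Theorem~1.10]{GM} obtained $|G|<n^2$. For centreless groups, I.~Gorshkov \cite{Gor} recently proved that $|G|\leqslant n^{64(\log n)^5}$ without using the classification of finite simple groups. A bound $n^{O((\log n)^3)}$ follows by combining \cite{GM} with the theorem of K.~Podoski and B.~Szegedy \cite{PS} on capable groups. Gorshkov conjectured that $|G|\leqslant n^2-n$. He also asked whether this holds for soluble groups, whether there is any polynomial bound, and whether a centreless group is generated by $O(\log n)$ elements \cite[Conjecture~6 and Questions~19--21]{Gor}. Example~\ref{ex-sol} answers all of these in the negative.

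Both upper bounds are derived from a theorem on chief factors. Let $\mathcal T$ be a set of representatives of the non-central abelian chief factors of $G$ up to isomorphism of $G$-modules. For $T\in\mathcal T$, let $m_T$ be the number of factors isomorphic to $T$ in a chief series, and let $q_T$ be the order of the field $\End_G(T)$. Put
$$\sigma(G)=\sum_{T\in\mathcal T}m_T^2\log q_T .$$

\begin{theorem}\label{t-tool}
Let $G$ be a centreless finite group with BFC-number $n$. Then
$$|G|\leqslant 2^{\sigma(G)/4}\,n^{14\sqrt{\log n}+18}.$$
If $G$ is perfect, then $|G|\leqslant 2^{\sigma(G)/4}\,n^{6}$.
\end{theorem}

One step of the proof resembles an argument of C.~Acciarri, R.~M.~Guralnick, E.~Khukhro, and P.~Shumyatsky \cite{AGKS}, who bound the rank of $[G,A]$, independently of $|A|$, under a local condition on the commutators with a group $A$ of coprime automorphisms. They replace $A$ by a few elements that generate its action on a small section, and then combine the estimates for these single elements \cite[\S\S\,3.4, 3.5]{AGKS}. We make a similar reduction for $G$ acting on itself, with the condition $|I_G(x)|\leqslant n$ in place of their rank condition. The small module is the sum of those $T\in\mathcal T$ for which $m_T$ is large. Our action is not coprime, so we count derivations to estimate the centralizer of the chosen elements.

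The other tools are the theorem of Guralnick and Mar\'oti on average fixed spaces, the bound of M.~Aschbacher and R.~Guralnick for first cohomology groups, and the theorem of L.~G.~Kov\'acs and G.~R.~Robinson on generators of linear groups. Through these results the upper bounds rely on the classification of finite simple groups. The examples are elementary.

\section{Preliminaries}

From now on all groups are finite. The BFC-number of $G$ is denoted by $n$, and $b=\log n$. The theorems are trivial for $G=1$, so we assume that $n>1$. We write $[g,x]=g^{-1}g^x$. The Fitting subgroup of $G$ is denoted by $F$; it centralizes every chief factor of $G$. As usual, $O^p(G)$ is the subgroup generated by the $p'$-elements of $G$.

We use the following published results.

\begin{theorem}[{\cite[Theorems~1.1 and 1.10]{GM}}; see also \cite{GR}]\label{t-GM}
\leavevmode
\begin{itemize}
\item[\rm (a)] Let $V$ be a finite-dimensional $G$-module over a field, and let $N$ be a normal subgroup of $G$ with no trivial composition factor on $V$. Then the average of $\dim C_V(x)$ over any coset of $N$ is at most $\frac12\dim V$.
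\item[\rm (b)] We have $|G:F|\leqslant n^2$.
\end{itemize}
\end{theorem}

\begin{theorem}[{\cite[Theorem~A]{AG}}]\label{t-AG}
If $V$ is a faithful irreducible $\F_pH$-module, then $|H^1(H,V)|<|V|$.
\end{theorem}

\begin{theorem}[\cite{KR}]\label{t-KR}
A finite completely reducible linear group of degree $d$ is generated by at most $3d/2$ elements.
\end{theorem}

The multiplicities $m_T$ are related to the class sizes as follows (compare \cite[Theorem~1.7]{GM}).

\begin{lemma}\label{l-class}
For every $g\in G$ we have $\sum_{T\in\mathcal T}m_T\log|[T,g]|\leqslant b$. Moreover,
\begin{equation}\label{e-ncf}
\prod_{T\in\mathcal T}|T|^{m_T}\leqslant n^2 .
\end{equation}
\end{lemma}

\begin{proof}
The order of $C_G(g)$ is at most the product of the $|C_V(g)|$ over the factors $V$ of a chief series, and $|T:C_T(g)|=|[T,g]|$. This gives the first inequality. Averaging it over $G$ and applying Theorem~\ref{t-GM}(a) gives the second.
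\end{proof}

\begin{lemma}\label{l-green}
Let $T\in\mathcal T$ be a $p$-group and let $N=O^p(G)$. Regard $G$ as a group with operator group $N$. Then every irreducible $N$-submodule $S$ of $T$ occurs exactly $m_T$ times as a composition factor of $G$. In particular, a subnormal series of $N$-invariant subgroups of $G$ has at most $m_T$ factors that are $N$-isomorphic to $T$.
\end{lemma}

\begin{proof}
Refine a chief series of $G$ to an $N$-composition series. A chief factor $T'$ in which $S$ occurs is an abelian $p$-group. By Clifford's theorem $T$ and $T'$ are completely reducible $N$-modules, so $\Hom_N(T,T')\ne0$. The $p$-group $G/N$ fixes a non-zero element of this space, and hence $T'\cong T$.

It remains to see that $S$ occurs only once in $T$. Over the algebraic closure of $\F_p$, the module $T$ becomes a direct sum of pairwise non-isomorphic irreducible $G$-modules. By the argument just given, no two of them share an $N$-constituent. Since $G/N$ is a $p$-group, each of them is multiplicity-free on $N$ by Green's theorem \cite[Theorem~8.11]{Nav}. Hence $T$ is multiplicity-free on $N$.
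\end{proof}

For an $L$-module $V$, let $Z^1(L,V)$ be the group of derivations, that is, of maps $\partial\colon L\to V$ with $\partial(gh)=\partial(g)^h+\partial(h)$. For $K\leqslant L$, let $Z^1(L,K;V)$ be the subgroup of derivations vanishing on $K$. The section $C/R$ in the next lemma is a version of the crown of W.~Gasch\"utz \cite{Gas}.

\begin{lemma}\label{l-crown}
Let $S$ be an irreducible $\F_pN$-module and $C=C_N(S)$. Let $R$ be the intersection of the kernels of all $N$-homomorphisms $C\to S$, so that $C/R\cong S^t$ for some $t\geqslant0$. Then $|Z^1(N,S)|\leqslant|S|^2|\End_N(S)|^t$.
\end{lemma}

\begin{proof}
The restriction of a derivation to $C$ is an $N$-homomorphism, and there are $|\End_N(S)|^t$ of these. The kernel of restriction is $Z^1(N/C,S)$. Its order is at most $|S|\cdot|H^1(N/C,S)|<|S|^2$ by Theorem~\ref{t-AG}.
\end{proof}

\begin{lemma}\label{l-rare}
If $T\in\mathcal T$ is a $p$-group and $N=O^p(G)$, then $|Z^1(N,T)|\leqslant|T|^{m_T+2}$.
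\end{lemma}

\begin{proof}
Write $T$ as a direct sum of irreducible $N$-modules $S$ and apply Lemma~\ref{l-crown} to each summand. Here $|\End_N(S)|\leqslant|S|$, and $t\leqslant m_T$ by Lemma~\ref{l-green}.
\end{proof}

\section{Proof of Theorem~\ref{t-tool}}

In this section $Z(G)=1$. By Theorem~\ref{t-GM}(b) we only need to estimate $|F|$. We first bound subgroups of $F$ by numbers of derivations, which suffices for perfect groups. In the general case we then construct a subgroup $K$ with $O(\sqrt b)$ generators and apply the same count inside $C_F(K)$.

\subsection{Counting derivations}

Fix a series $F=F_0>F_1>\dots>F_s=1$ of normal subgroups of $G$ whose factors are chief factors of $G$.

\begin{lemma}\label{l-count}
Let $K\leqslant L\leqslant G$ and $X\leqslant C_F(K)$. Put $V_i=([L,X]\cap F_{i-1})F_i/F_i$, which is an $L$-submodule of $F_{i-1}/F_i$. Then
$$|X:C_X(L)|\leqslant\prod_{i=1}^s|Z^1(L,K;V_i)|.$$
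\end{lemma}

\begin{proof}
Let $X_i$ be the subgroup of elements of $X$ that centralize $L$ modulo $F_i$. Then $X_0=X$ and $X_s=C_X(L)$. For $x\in X_{i-1}$ define $\partial_x\colon L\to V_i$ by $\partial_x(g)=[g,x]F_i$. The identity $[gh,x]=[g,x]^h[h,x]$ shows that $\partial_x\in Z^1(L,K;V_i)$. Since $[g,xy]=[g,y][g,x]^y$ and $F$ centralizes $F_{i-1}/F_i$, the map $x\mapsto\partial_x$ is a homomorphism on $X_{i-1}$. Its kernel is $X_i$.
\end{proof}

\subsection{The case of perfect groups}

\begin{proposition}\label{p-perfect}
If $G$ is perfect, then $|F|\leqslant2^{\sigma(G)/4}n^4$.
\end{proposition}

\begin{proof}
For $T\in\mathcal T$, let $R_T$ and $t_T$ be given by Lemma~\ref{l-crown} with $N=G$ and $S=T$. Put $X=F\cap\bigcap_TR_T$. Since $F\leqslant C_G(T)$, we have $|F:X|\leqslant\prod_T|T|^{t_T}$.

Apply Lemma~\ref{l-count} with $K=1$ and $L=G$; note that $C_X(G)=1$. The non-zero $V_i$ are the chief factors of $G$ within $[G,X]$. Since $[G,X]\leqslant R_T$, at most $m_T-t_T$ of them are isomorphic to $T$. If $V_i$ is central, then $Z^1(G,V_i)=\Hom(G,V_i)=0$. Therefore
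$$|F|\leqslant\prod_T|T|^{t_T}\bigl(|T|^2q_T^{t_T}\bigr)^{m_T-t_T}\leqslant\prod_T|T|^{2m_T}q_T^{m_T^2/4},$$
and it remains to use \eqref{e-ncf}.
\end{proof}

\subsection{Reduction to few generators}

Now let $G$ be any centreless group, and put $k=\lceil\sqrt b\,\rceil$. Call $T\in\mathcal T$ \emph{frequent} if $m_T\geqslant k$, and \emph{rare} otherwise. By \eqref{e-ncf},
\begin{equation}\label{e-freq}
\sum_{T\text{ frequent}}\log|T|\leqslant2b/k\leqslant2k .
\end{equation}
If $T$ is a $p$-group, write $N_T=O^p(G)$ and $B_T=C_{N_T}(T)$. Both subgroups are normal in~$G$.

\begin{lemma}\label{l-K0}
There is a subgroup $K_0$ generated by at most $6k$ elements such that $G=K_0C_G(T)$ and $N_T\leqslant K_0B_T$ for every frequent $T$.
\end{lemma}

\begin{proof}
The groups $G/C_G(T)$ and $N_T/B_T$ act faithfully and completely reducibly on $T$. By Theorem~\ref{t-KR} each is generated by at most $\frac32\log|T|$ elements. Take preimages of all these generators and use \eqref{e-freq}.
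\end{proof}

Let $T$ be frequent. Then $T$ is an irreducible $K_0$-module and $|\End_{K_0}(T)|=q_T$. Let $Y_T$ be the quotient of $B_T$ by the intersection of the kernels of all $K_0$-homomorphisms $B_T\to T$. As a $K_0$-module, $Y_T$ is a direct power of $T$. The same is true over $K_0B_T$, because $B_T$ acts trivially on both $Y_T$ and $T$. As $N_T\leqslant K_0B_T$, Lemma~\ref{l-green} gives $|Y_T|\leqslant|T|^{m_T}$. Hence the direct sum $Y$ of the $Y_T$ over all frequent $T$ has order at most $n^2$. The group $C_F(K_0)$ acts on each $Y_T$ by $K_0$-automorphisms.

\begin{lemma}\label{l-greedy}
There is a subgroup $A\leqslant C_F(K_0)$ with the following property. If $K=K_0A$, and $D$ is the kernel of the action of $C_F(K)$ on $\bar Y=Y/[Y,A]$, then $|F:D|\leqslant n^{12k}$.
\end{lemma}

\begin{proof}
Choose elements $a_1,a_2,\ldots$ of $C_F(K_0)$ successively, for as long as possible, so that each new element $a_i$ multiplies the order of
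$$[Y,\langle a_1,\dots,a_i\rangle]=[Y,a_1]+\dots+[Y,a_i]$$
by more than $2^k$. Since $|Y|\leqslant2^{2b}$, at most $2k$ elements are chosen. Let $A$ be the subgroup they generate. Then $K$ is generated by at most $8k$ elements, each with centralizer of index at most $n$. Hence $|F:C_F(K)|\leqslant n^{8k}$.

The group $C_F(K)$ leaves $[Y,A]$ invariant. Because the process has stopped, for every $c\in C_F(K)$ the endomorphism $c-1$ of $\bar Y$ has image of order at most $2^k$. We count such endomorphisms. The image is generated by $k$ elements, so there are at most $|\bar Y|^k\leqslant n^{2k}$ choices for it. Since $\bar Y$ is generated by at most $2b$ elements, there are at most $2^{2bk}=n^{2k}$ homomorphisms into a given image. Thus $|C_F(K):D|\leqslant n^{4k}$.
\end{proof}

We fix these subgroups $A$, $K$, $D$. For frequent $T$, let $Q_T$ be the inverse image of $[Y_T,A]$ in $B_T$. As $A$ commutes with $K_0$, the subgroup $Q_T$ is normalized by $K_0B_T$, and
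$$B_T/Q_T\cong T^{t_T}$$
as $K_0B_T$-modules for some $t_T\leqslant m_T$. By the definition of $D$ we have $[B_T,D]\leqslant Q_T$.

\subsection{Completion of the proof of Theorem~\ref{t-tool}}

\begin{proposition}\label{p-D}
We have $|D|\leqslant2^{\sigma(G)/4}n^{2k+2}$.
\end{proposition}

\begin{proof}
Let $p$ be a prime and let $X$ be the Sylow $p$-subgroup of the nilpotent group $D$. Put $N=O^p(G)$ and $L=KN$. The centralizer of $N$ in $O_p(G)$ is a normal $p$-subgroup on which $G$ acts as a $p$-group. It is trivial because $Z(G)=1$. Hence $C_X(L)=1$, and Lemma~\ref{l-count} gives
$$|X|\leqslant\prod_i|Z^1(L,K;V_i)|.$$
Since $[L,X]\leqslant O_p(G)$, only the factors $F_{i-1}/F_i$ that are $p$-groups contribute. They are of three kinds.

Suppose that $F_{i-1}/F_i$ is central. A derivation into $V_i$ is then a homomorphism into a $p$-group, so it vanishes on $N$. Hence $Z^1(L,K;V_i)=0$.

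Suppose that $F_{i-1}/F_i\cong T$, where $T$ is rare. A derivation of $L=KN$ vanishing on $K$ is determined by its restriction to $N$. So Lemma~\ref{l-rare} gives $|Z^1(L,K;V_i)|\leqslant|T|^{k+1}$.

Finally, let $T$ be a frequent $p$-group, and consider all $i$ with $F_{i-1}/F_i\cong T$. Each of these $V_i$ is either $0$ or the whole factor, since $K_0$ is irreducible on $T$. By Lemma~\ref{l-K0} we have $L=KB_T$. A derivation in $Z^1(L,K;T)$ is therefore determined by its restriction to $B_T$, which is a $K$-homomorphism $B_T\to T$. This homomorphism factors through $Y_T$. It vanishes on $Q_T$, because $A\leqslant F$ acts trivially on $T$. Thus
$$|Z^1(L,K;T)|\leqslant q_T^{t_T}.$$
For $g\in K$, $h\in B_T$, and $x\in X$ we have $[gh,x]=[h,x]\in Q_T$. So $[L,X]\leqslant Q_T$, and $V_i\ne0$ implies $(Q_T\cap F_{i-1})/(Q_T\cap F_i)\cong T$. Consider the $N$-invariant subnormal series
$$G\geqslant B_T\geqslant Q_T\geqslant Q_T\cap F_0\geqslant\dots\geqslant Q_T\cap F_s=1,$$
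refined so that $B_T/Q_T$ gives $t_T$ factors isomorphic to $T$. By Lemma~\ref{l-green}, at most $m_T-t_T$ of the $V_i$ under consideration are non-zero. Their total contribution is at most $q_T^{t_T(m_T-t_T)}\leqslant q_T^{m_T^2/4}$.

Multiplying over all primes and using \eqref{e-ncf}, we obtain
\[
|D|\leqslant\prod_{T\text{ rare}}|T|^{(k+1)m_T}\prod_{T\text{ frequent}}q_T^{m_T^2/4}\leqslant n^{2k+2}\,2^{\sigma(G)/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-tool}]
For perfect groups, combine Proposition~\ref{p-perfect} with Theorem~\ref{t-GM}(b). In general, Theorem~\ref{t-GM}(b), Lemma~\ref{l-greedy}, and Proposition~\ref{p-D} give $|G|\leqslant2^{\sigma(G)/4}n^{14k+4}$, and $k\leqslant\sqrt b+1$.
\end{proof}

\section{Counterexamples}\label{s-examples}

The term $t_T(m_T-t_T)$ above suggests where to look for large centreless groups. Many central chief factors should act as homomorphisms from one direct power of a module to another. Among soluble groups this is easily arranged with the large abelian matrix groups of I.~Schur \cite{Sch}.

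\begin{example}\label{ex-sol}
Let $V=W=\F_3^m$ with $m\geqslant1$. Let $U$ be the group of all linear maps $(v,w)\mapsto(v,w+\varphi(v))$ of $V\oplus W$, where $\varphi\in\Hom(V,W)$. Put
$$G=(V\oplus W)\rtimes(U\times\langle-1\rangle).$$
The subgroup $V\oplus W$ is its own centralizer and is inverted by $-1$, so $Z(G)=1$. Also $G'=V\oplus W$. Hence every class has at most $3^{2m}$ elements, and the class of $-1$ has exactly this size. Thus $n=9^m$ and
$$|G|=2\cdot3^{m^2+2m}=2n^{\frac14\log_3n+1}.$$
Already for $m=2$ we have $|G|=13122=2n^2$. Moreover, $G$ maps onto the elementary abelian group $U$, so it needs at least $m^2=\frac14(\log_3n)^2$ generators.
\end{example}

In a perfect group the subgroup $U$ must itself be produced by commutators, and the Jacobi identity then restricts its action. For two-dimensional modules this restriction can be met.

\begin{example}\label{ex-perfect}
Let $q\geqslant4$ be a prime power, let $r\geqslant2$, and put $m=2r$. Let $S=\F_q^2$ be the natural module for $H=SL_2(q)$, with the invariant alternating form $\omega$ given by the determinant. An alternating trilinear map on $S$ is zero, so
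\begin{equation}\label{e-omega}
\omega(s_1,s_2)s_3+\omega(s_2,s_3)s_1+\omega(s_3,s_1)s_2=0\qquad(s_1,s_2,s_3\in S).
\end{equation}
Let $\Lambda_j$ be the homogeneous component of degree $j$ of the commutative algebra $\F_q[x_1,\dots,x_m]/(x_1^2,\dots,x_m^2)$.

We first claim that there is a subspace $J$ of codimension $r+1$ in $\Lambda_3$ such that
\begin{equation}\label{e-J}
u\Lambda_1\not\subseteq J\qquad\text{for all }0\ne u\in\Lambda_2 .
\end{equation}
If $x_ix_j$ is the lexicographically leading monomial of $u$, then the products $ux_l$ with $l\ne i,j$ have the distinct leading monomials $x_ix_jx_l$. So $\dim u\Lambda_1\geqslant2r-2$. A uniformly random linear map $\Lambda_3\to\F_q^{r+1}$ therefore vanishes on $u\Lambda_1$ with probability at most $q^{-(2r^2-2)}$. There are fewer than $q^{2r^2-r}\leqslant q^{2r^2-2}$ non-zero elements $u$, so some map vanishes on none of the spaces $u\Lambda_1$. Since $\dim\Lambda_3\geqslant r+1$, we can choose $J$ inside its kernel.

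Next we define a graded Lie algebra over $\F_q$,
$$\mathfrak L=(S\otimes\Lambda_1)\oplus\Lambda_2\oplus(S\otimes\Lambda_3).$$
For $s,s'\in S$, $a,a'\in\Lambda_1$, and $u\in\Lambda_2$, put
$$[s\otimes a,\,s'\otimes a']=\omega(s,s')aa',\qquad[u,\,s\otimes a]=-[s\otimes a,\,u]=s\otimes ua,$$
and let all products of degree greater than $3$ be zero. This product is alternating. The Jacobi identity needs checking only for three elements of degree $1$, where it follows from \eqref{e-omega}. The group $H$ acts on $\mathfrak L$ by automorphisms, naturally on $S$ and trivially on the $\Lambda_j$.

We pass from $\mathfrak L$ to a group in a way that works in every characteristic. The algebra $\mathfrak L$ is graded by the multidegree in $x_1,\dots,x_m$. Its components $\mathfrak L_I$ are indexed by the subsets $I\subseteq\{1,\dots,m\}$ with $1\leqslant|I|\leqslant3$. Let $\mathfrak A$ be the quotient of the universal enveloping algebra of $\mathfrak L$ by the sum of all components having degree at least $2$ in some $x_i$. Then $\mathfrak A$ is a finite algebra on which $H$ acts, and $\mathfrak L$ embeds in $\mathfrak A$ by the Poincar\'e--Birkhoff--Witt theorem. Any product in $\mathfrak A$ with two factors from the same $\mathfrak L_I$ is zero. So for $y,y'\in\mathfrak L_I$ and $z\in\mathfrak L_{I'}$ we have
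\begin{equation}\label{e-comm}
\begin{aligned}
(1+y)(1+y')&=1+y+y',\\
(1+y)^{-1}(1+z)^{-1}(1+y)(1+z)&=1+[y,z].
\end{aligned}
\end{equation}

Let $P_j$ be the group generated by the subgroups $1+\mathfrak L_I$ with $|I|\geqslant j$. By \eqref{e-comm}, the series $P_1\geqslant P_2\geqslant P_3\geqslant P_4=1$ is central, and the maps $y\mapsto1+y$ induce a homomorphism of $\bigoplus_{|I|=j}\mathfrak L_I$ onto $P_j/P_{j+1}$. Taking components of total degree $j$ in $\mathfrak A$ shows that it is injective. Thus $P_1/P_2\cong S\otimes\Lambda_1$ and $P_3\cong S\otimes\Lambda_3$ as $H$-modules. The subgroups $1+\mathfrak L_I$ with $|I|=2$ commute with each other and with $H$. They generate a subgroup $U\cong\Lambda_2$, and $P_2=U\times P_3$. Under these identifications, the commutator of $u\in U$ with $1+s\otimes x_l$ is $s\otimes ux_l\in P_3$.

The subgroup $S\otimes J$ of $P_3$ is $H$-invariant and central in $P_1$. Put
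$$P=P_1/(S\otimes J),\qquad G=P\rtimes H.$$
Let $W$ and $E=U\times W$ be the images of $P_3$ and $P_2$ in $P$. Then
$$|P:E|=q^{4r},\qquad|U|=q^{2r^2-r},\qquad|W|=q^{2r+2}.$$

\emph{The group $G$ is perfect.} Indeed, $H$ is perfect and $[S,H]=S$, so $G'$ contains $H$ and all the subgroups $1+\mathfrak L_{\{i\}}$. These subgroups generate $P$ by \eqref{e-comm}.

\emph{The centre of $G$ is trivial.} Let $z\in Z(G)$. As $H$ acts on $P/E\cong S^m$ faithfully and with no non-zero fixed vector, we have $z\in E$. Then $z\in C_E(H)=U$, so $z$ corresponds to some $u\in\Lambda_2$. Since $z$ commutes with every $1+s\otimes x_l$, we have $u\Lambda_1\subseteq J$. Hence $u=0$ by \eqref{e-J}.

\emph{The classes of $G$ are small.} The subgroup $E$ is abelian and normal, and $[E,G]\leqslant W$. So for every $g\in G$,
$$|G:C_G(g)|\leqslant|G:E|\cdot|E:C_E(g)|=|G:E|\cdot|[E,g]|\leqslant|G:E|\cdot|W|.$$
We conclude that
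\begin{equation}\label{e-size}
n\leqslant|H|\,q^{6r+2},\qquad|G|=|H|\,q^{2r^2+5r+2}.
\end{equation}
For each fixed $q$, the ratio $\log|G|/\log n$ therefore tends to infinity with $r$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{t-counter}]
Take $q=4$ in Example~\ref{ex-perfect}, so that $|H|=60$. By \eqref{e-size} we have $\log n<12r+10$ and
$$\log|G|>4r^2+10r+9>\frac{(12r+10)^2}{36}>\frac{(\log n)^2}{36}.$$
An element of order $3$ in $H$ fixes no non-zero vector of $P/E$, so $n\geqslant4^{4r}$ is unbounded. The group mentioned in the Introduction is obtained for $r=5$.
\end{proof}

\section{Proofs of Theorems~\ref{t-perfect} and \ref{t-general}}

It remains to compare $\sigma(G)$ with $b^2$. Averaging over the whole group, as in \eqref{e-ncf}, would lose a factor of $4$. We therefore use an average that favours the module making the largest contribution to $\sigma(G)$.

\begin{proposition}\label{p-sigma}
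For every group $G$ we have $\sigma(G)\leqslant b^2/\log3$. If $G$ is perfect, then $\sigma(G)\leqslant b^2/8$.
\end{proposition}

\begin{proof}
We may assume that $\mathcal T\ne\varnothing$. Put $c=\log3$ for the first assertion and $c=8$ for the second. For $T\in\mathcal T$ write $|T|=q_T^{d_T}$, so that $G/C_G(T)$ is a non-trivial absolutely irreducible subgroup of $GL_{d_T}(q_T)$. Define
$$\theta_T=\sqrt{\frac{c}{d_T^2\log q_T}},\qquad w_T=\theta_T\,m_T\log|T|,\qquad\rho_T(g)=\frac{\log|[T,g]|}{\log|T|}.$$
Then $\sum_Tw_T^2=c\,\sigma(G)$. We have $\theta_T\leqslant1$. Indeed, $d_T=1$ implies $q_T\geqslant3$; and if $G$ is perfect, then either $d_T\geqslant3$, or $d_T=2$ and $q_T\geqslant4$.

Choose $S\in\mathcal T$ with $w_S$ maximal, and put $H=G/C_G(S)$, $d=d_S$, $q=q_S$. Call a probability distribution on $H$ \emph{good} if
\begin{itemize}
\item[(1)] the mean of $\rho_S$ is at least $\theta_S$, and
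\item[(2)] the mean of $\rho_T$ is at least $\frac12$ for every $T\in\mathcal T$ centralized by $C_G(S)$.
\end{itemize}
Suppose that a good distribution exists. Use it to choose a coset of $C_G(S)$, and then choose $g$ uniformly in this coset. If $C_G(S)$ does not centralize $T$, then it has no trivial composition factor on $T$ by Clifford's theorem. So by (2) and Theorem~\ref{t-GM}(a), the mean of $\rho_T(g)$ is at least $\frac12\geqslant\frac12\theta_T$ for every $T\in\mathcal T$. Now (1) and Lemma~\ref{l-class} give $b\geqslant w_S+\frac12\sum_{T\ne S}w_T$. Hence
$$b^2\geqslant w_S^2+w_S\sum_{T\ne S}w_T\geqslant\sum_Tw_T^2=c\,\sigma(G),$$
as required.

A good distribution exists in each of the following situations.
\begin{itemize}
\item[(i)] $\theta_S\leqslant\frac12$. The uniform distribution is good by Theorem~\ref{t-GM}(a).
\item[(ii)] $\theta_S\leqslant\frac23$ and $H=\langle x,y\rangle$. By L.~L.~Scott's inequality \cite{Sco}, $\rho_T(x)+\rho_T(y)+\rho_T(xy)\geqslant2$ for every non-trivial irreducible $H$-module $T$. Take $x$, $y$, $xy$ with equal probabilities.
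\item[(iii)] $H=\langle x,y\rangle$ with $\rho_S(x)=\rho_S(y)=1$. Take $x$ and $y$ with equal probabilities. Condition (2) holds because $T=[T,x]+[T,y]$.
\end{itemize}

Let $c=\log3$. If $d=1$, then $H$ is cyclic and (iii) applies with $x=y$. If $d=q=2$, then $H\cong S_3$ and $\theta_S=\frac12\sqrt{\log3}<\frac23$, so (ii) applies. In all other cases $d^2\log q\geqslant4\log3$ and (i) applies.

Now let $G$ be perfect and $c=8$. If (i) does not apply, then $d^2\log q<32$. So $d\leqslant3$, or $(d,q)$ is one of $(4,2)$, $(4,3)$, $(5,2)$. The subgroups of these linear groups are known; see \cite{BHR,Atlas}. Their perfect absolutely irreducible subgroups are quasisimple, with the exception of $2^{1+4}.A_5$ in $GL_4(3)$. All of them are $2$-generated. To see this, it suffices to consider the central quotient. Simple groups are $2$-generated by \cite[Theorem~B]{AG}. In $2^4.A_5$ the subgroup $2^4$ is a faithful irreducible $A_5$-module, so by Theorem~\ref{t-AG} it has fewer than $2^8$ complements. Hence one of the $2^8$ lifts of a generating pair of $A_5$ generates $2^4.A_5$.

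Thus (ii) applies unless $d^2\log q<18$, that is, unless $d=2$ or $(d,q)$ is one of $(3,2)$, $(3,3)$, $(4,2)$. In these cases we verify (iii).

Let $d=2$ and $H=\langle x,y\rangle\leqslant SL_2(q)$. Here $\rho_S(h)=1$ unless $h$ is unipotent. If $q$ is odd, then $H$ has even order and so contains $-1$, the only involution in $SL_2(q)$. We can change the signs of $x$ and $y$ so that neither is unipotent, and the new pair still generates the perfect group $H$. If $q$ is even, then at most one of $x$, $y$, $xy$ is unipotent, since otherwise $H$ would be generated by two elements of order at most $2$. The other two generate $H$.

If $(d,q)=(3,2)$ or $(3,3)$, then $H=SL_3(2)$ or $SL_3(3)$, which is generated by two elements of order $7$ or $13$, respectively. If $(d,q)=(4,2)$, then $H$ is one of $A_5$, $A_6$, $A_7$, $A_8$, and is generated by two $5$-cycles. In each case elements of the stated order act irreducibly on $S$, so (iii) applies.
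\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-perfect}]
By Proposition~\ref{p-sigma} we have $2^{\sigma(G)/4}\leqslant2^{b^2/32}=n^{\frac1{32}\log n}$. Now apply the second assertion of Theorem~\ref{t-tool}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-general}]
By Proposition~\ref{p-sigma} we have $2^{\sigma(G)/4}\leqslant n^{\frac14\log_3n}$, and the upper bound follows from Theorem~\ref{t-tool}. The metabelian groups are those of Example~\ref{ex-sol}.
\end{proof}

\end{document}
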